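\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\EFT}{\mathsf{EFT}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\wP}{\widehat{P}}

\begin{document}

\title[Dyons and the large charge expansion]
{Dyons and the large charge expansion of superconformal QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal correlators of $\mathcal{N}=2$ superconformal QCD
with gauge group $SU(2)$ at large charge and fixed coupling. Effective field
theory predicts these correlators up to an exponentially small remainder,
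which has been conjectured to come from BPS particles circling the 3-sphere.
We prove the conjectured asymptotics of the remainder, starting from the
localization integral with all instantons included.

The main part of the remainder is a Poincar\'e series with one explicit
term for each dyon. The formula is exact to all orders in the inverse charge
on the whole fundamental domain. S-duality is not assumed: the monopoles and
dyons arise from a Poisson summation over instantons.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Extremal correlators}
The $\mathcal{N}=2$ gauge theory with group $SU(2)$ and four massless
flavors is conformal. Let $\tau$ be the infrared coupling, and let
$$y=\im\tau>0\, ,\qquad q=e^{\pi i\tau}\, .$$
By localization \cite{Nek,Pes} and the AGT relation \cite{AGT}, the
partition function on the 4-sphere is
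\begin{equation}\label{Z}
Z(\tau)=\int_\RR a^2\,|W(ia)|^2\,\big|e^{\pi i\tau a^2}H(a,q)\big|^2\,da\, .
\end{equation}
The one-loop factor is expressed through the Barnes function $G$,
\begin{equation}\label{W}
W(z)=2^{1/6}e^{6\zeta'(-1)}\,16^{-z^2}(2\pi)^{2z}\,
\frac{G(1+2z)^2}{G(1+z)^8}\, .
\end{equation}
The instanton factor $H$ is the elliptic Virasoro block of central charge 25
with four external weights 1 and internal weight $1+a^2$, see
Section~\ref{blocks}. We take \eqref{Z} as the definition of
$Z$.\footnote{The series $H$ continues meromorphically to $|q|<1$ by
Proposition~\ref{dist}. No poles are expected. If there are any, the
corresponding discrete set of $\tau$ is excluded throughout.}

The two-point function of the $n$-th power of the Coulomb branch generator is
$16^nZ_n/Z_0$, where
$$Z_n=\frac{D_{n+1}}{D_n}\, ,\qquad
D_n=\det\Big(\partial_\tau^j\,\partial_{\bar\tau}^k\,Z\Big)_{0\le j,k<n}\, ,$$
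see \cite{GGIKKP}. Other normalizations multiply $Z$ by the squared modulus
of a holomorphic function and leave $Z_n/Z_0$ unchanged.

\subsection{Large charge}
Hellerman, Maeda, Orlando, Reffert, and Watanabe \cite{HMORW} predicted the
expansion of $Z_n$ to all orders in $1/n$ by effective field theory. With the
dependence on $\tau$ found in \cite{HMORW2,HO}, the prediction is
$$Z_n^{\EFT}=\frac{\sqrt2}{\pi^{3/2}}\,
\frac{\Gamma\left(2n+\frac52\right)}{(4y)^{2n+2}}\, .$$
Our subject is what the effective theory misses: the {\em remainder}
$$\log\left(Z_n/Z_n^{\EFT}\right)\, .$$

The theory has BPS hypermultiplets for all coprime pairs $(k,l)$ of
electric and magnetic charges \cite{SW}. In the state of charge $2n$, the
action of such a particle on a great circle of $S^3$ is
\begin{equation}\label{action}
\sqrt{8\pi n/y}\;|k+l\tau|\, .
\end{equation}
The proposal of \cite{HMORW}, developed in \cite[Section 6]{HO} and
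\cite{H}, is that {\em at fixed coupling, the remainder decays exponentially
at exactly the rate given by the smallest action \eqref{action}}.

There is good evidence. Grassi, Komargodski, and Tizzano \cite{GKT} replaced
$H$ by 1 and found the electric exponential in the double scaling limit of
\cite{BRR}, where $n/y$ is fixed. They left the nonperturbative terms at fixed
coupling as an open question, and they noted that the omission of instantons
is then hard to justify. Hellerman \cite{H} took the particle interpretation as
an input and derived several terms of an expansion at fixed coupling from the
Toda equation and the double scaling limit. Cipriani and Savelli \cite{CS}
recently derived from localization the independence of the coupling predicted
by the effective theory, and they examined the part played by instantons. As
far as we know, even the rate of decay of the remainder at fixed $\tau$ has
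not been derived from \eqref{Z}.

Instantons are the main obstacle. We will see that each nonconstant Fourier
mode of the remainder in $\re\tau$ carries the exponential
$e^{-\sqrt{8\pi ny}}$. Near the corners of the fundamental domain, where
$y<1$, the individual modes are exponentially larger than their conjectured
sum.

\subsection{The dyon sum}
For $\xi>0$, define the positive function
\begin{equation}\label{Phi}
\Phi_n(\xi)=\frac{4}{\pi^2}\int_0^\infty(1+\xi\coth u)\,
\exp\Big(-4(n+1)u-\frac{\xi}{2}\coth u\Big)\,\frac{du}{\sinh u}\, .
\end{equation}

\begin{Thm}\label{main}
Fix $y>0$ and $\epsilon>0$. As $n\to\infty$, uniformly in $\re\tau$,
$$\frac{Z_n}{Z_n^{\EFT}}=1+\frac12\sum_{\gcd(k,l)=1}
\Phi_n\left(\frac{\pi|k+l\tau|^2}{y}\right)
+O\left(e^{-(2-\epsilon)\min(1,y)\sqrt{8\pi n/y}}\right).$$
\end{Thm}

The sum is invariant under $SL_2(\ZZ)$, although no modular property of $Z$
enters the proof. Sums of a similar shape occur at large charge in the
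integrated correlators of $\mathcal{N}=4$ Yang-Mills theory \cite{BWX,PPR}.

Let $\ell$ be the length of a shortest nonzero vector of $\ZZ+\ZZ\tau$, and
let $2\mathsf{N}$ be the number of such vectors.

\begin{Thm}\label{lead}
Suppose $\ell<2\min(1,y)$. Let $\xi=\pi\ell^2/y$ and
$\cA=\sqrt{8(n+1)\xi}$. There is a constant $\kappa>0$ for which
$$\log\left(Z_n/Z_n^{\EFT}\right)=
\mathsf{N}\,\Phi_n(\xi)\,\big(1+O(e^{-\kappa\sqrt n})\big)\, .$$
In particular,
$$\log\left(Z_n/Z_n^{\EFT}\right)=
\mathsf{N}\,\sqrt{\frac{32\cA}{\pi^3}}\;e^{-\cA}
\left(1+\Big(\frac{11}{8}-\frac{\xi^2}{6}\Big)\frac1\cA
+O\Big(\frac1n\Big)\right).$$
\end{Thm}

The hypothesis holds on the closed fundamental domain
$$|\tau|\ge1\, ,\qquad|\re\tau|\le\tfrac12\, ,$$
where $\ell=1$ and $y\ge\sqrt3/2$. The conjecture is therefore proven for a
representative of every S-duality class of couplings. There are three cases:
\begin{enumerate}
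\item[$\bullet$] for $|\tau|>1$, only the electric particle contributes to
the leading term and $\mathsf{N}=1$,
\item[$\bullet$] on the open arc $|\tau|=1$, the monopole is equally light
and $\mathsf{N}=2$,
\item[$\bullet$] at the corners, a dyon is also equally light and
$\mathsf{N}=3$.
\end{enumerate}
The hypothesis also holds on the entire imaginary axis, where the monopole
dominates for $y<1$. We do not determine the terms involving two or more
particles. For $\ell\ge2\min(1,y)$, Theorem~\ref{main} gives only an upper
bound for the remainder.

\subsection{Plan of the paper}
The properties of $W$ and $H$ which we need are collected in
Section~\ref{setup}. The only results quoted from conformal field theory are
in Theorem A there. Section~\ref{hermite} concerns Hermite functions of
half-integer order. In Section~\ref{ortho}, we use these functions to treat
the case $H=1$ with exponential precision. The instantons are restored in
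Section~\ref{inst}. Theorems~\ref{main} and \ref{lead} are deduced in
Section~\ref{dyons}.

\section{The localization integral}\label{setup}

\subsection{Conventions}
Fix $y>0$ and $0<\eta<\frac12$. The integer $n$ will always be large. Let
$$t=2\pi y\, ,\quad m=2n+1\, ,\quad \nu=m+\tfrac12\, ,\quad
R=\sqrt{4n/t}\, .$$
Since $2\pi R=\sqrt{8\pi n/y}$, our small parameter is
\begin{equation}\label{delta}
\delta=e^{-2\eta\min(t,2\pi)R}=e^{-2\eta\min(1,y)\sqrt{8\pi n/y}}\, .
\end{equation}

Polynomial factors will never matter. We write $f\lesssim g$ if
$$|f|\le C\,(R+|a|+|s|+\cdots)^C\,g\, ,$$
where $a,s,\ldots$ are the variables on which the two sides depend, and $C$
is independent of these variables, of $n$, and of $\re\tau$. For a
meromorphic function $f$, let $f^*(a)=\overline{f(\bar a)}$.

\subsection{The one-loop factor}
The function $W$ is meromorphic and real on $\RR$. In the half-plane
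$\re z\ge-1$, the only zero is a double zero at $-\frac12$ and the only pole
is at $-1$. The standard formulas for $G$, see \cite[Section 5.17]{DLMF}, give
\begin{gather}
W(z)\sim z^{1/2}\qquad\text{for } z\to\infty\, ,\
|\arg z|\le\tfrac{3\pi}{4}\, ,\nonumber\\
\frac{W'}{W}(z)=2+8z\big(\psi(1+2z)-\psi(1+z)-\log2\big)\, ,\label{Wlog}\\
\frac{W(z+\frac12)}{W(z-\frac12)}=\frac{4\pi^2}{2^{8z}}\,
\frac{\Gamma(2z+1)^2\,\Gamma(2z)^2}{\Gamma(z+\frac12)^8}\, ,\label{Wshift}
\end{gather}
where $\psi=\Gamma'/\Gamma$. By \eqref{Wlog} and the reflection formula,
\begin{equation}\label{Wrefl}
\frac{d}{dz}\log\frac{W(z)}{W(-z)}=\frac{8\pi z}{\sin2\pi z}\, .
\end{equation}

Define
$$L(a)=e^{\pi i/4}\,W(-ia)\, ,\qquad S=L/L^*\, ,\qquad w=e^{-ta^2}LL^*\, .$$
In the half-plane $\im a>-\frac12$, the function $L$ is holomorphic, has no
zeros, and is asymptotic to $a^{1/2}$. On $\RR$, the weight
$w=e^{-ta^2}|W(ia)|^2$ is even and is comparable to $(1+|a|)e^{-ta^2}$. All
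norms and inner products will be those of $L^2(\RR,w\,da)$.

Since $S(0)=i$, equation \eqref{Wrefl} yields, for $\re a>0$,
$$S=e^{i\theta}\, ,\qquad
\theta(a)=\int_a^\infty\frac{8\pi x\,dx}{\sinh2\pi x}\, .$$
The leading term of $\theta$ at infinity is
$$\theta_1(a)=\Big(8a+\frac4\pi\Big)e^{-2\pi a}\, .$$
In the half-strip $\re a\ge0$, $0\le\im a\le1$, the only pole of $S$ is
$\frac i2$. Outside a fixed neighborhood of the pole,
\begin{equation}\label{Sbound}
S-1\lesssim e^{-2\pi\re a}\, ,\qquad
S-1-i\theta_1\lesssim e^{-4\pi\re a}\, .
\end{equation}

\subsection{Conformal blocks}\label{blocks}
We will need to vary the central charge. Let $Q=b+b^{-1}$. Consider the
four-point Virasoro block of central charge $1+6Q^2$, with all external
weights $Q^2/4$ and with internal weight $Q^2/4+a^2$. The block is the
product of $(16q)^{a^2}$, an explicit factor independent of $a$, and a formal
series
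$$H(a,q)=1+\sum_{N\ge1}H_N(a)\,q^N$$
which is even in $a$. The series in \eqref{Z} is the case $b=1$.

For integers $r,s\ge1$, let
$$u_{rs}=\frac{rb-sb^{-1}}2\, ,\qquad v_{rs}=\frac{rb+sb^{-1}}2\, ,\qquad
\omega_{rs}=\frac12\,
\frac{\prod_{p,p'}(pb+p'b^{-1})^4}{\prod_{k,l}(kb+lb^{-1})}\, .$$
In the numerator, $p=1-r,3-r,\ldots,r-1$ and $p'=1-s,3-s,\ldots,s-1$. In the
denominator, $1-r\le k\le r$ and $1-s\le l\le s$, with $(0,0)$ and $(r,s)$
omitted. We have $v_{rs}^2=u_{rs}^2+rs$, and $\omega_{rs}=0$ if $rs$ is odd.

\vspace{8pt}
\noindent{\bf Theorem A.} {\it Each $H_N$ is a polynomial in $a^2$ and $Q^2$
divided by a product of factors $a^2+v_{rs}^2$. If $b^2\notin\QQ$, then
$$H(a,q)=1+\sum_{r,s\ge1}
\frac{q^{rs}\,\omega_{rs}}{a^2+v_{rs}^2}\,H(iu_{rs},q)\, .$$}

The first statement follows from the Kac determinant formula. The second is
the recursion of Zamolodchikov \cite{Zam}, see also \cite{Rib}. At $b=1$,
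the individual terms of the recursion are singular, but the coefficients
$H_N$ are regular.

\section{Hermite functions}\label{hermite}

\subsection{Overview}
The polynomial of degree $m$ orthogonal for $w$ will be compared with a
Hermite function of order $\nu=m+\frac12$. Such a shift of the order also
defines the associated Hermite polynomials of \cite{AW}. We prove here the
bounds needed for the comparison and evaluate two integrals.

\subsection{Definitions}
For $\lambda\ge0$, let
$$c_\lambda=\sqrt{\pi/t}\,(2t)^{-\lambda}\, ,\qquad
h_\lambda=\Gamma(\lambda+1)\,c_\lambda\, .$$
Using the principal branch of $(-ik)^\lambda$, define entire functions
\begin{align*}
A_\lambda(a)&=\frac{c_\lambda}{2\pi}\,e^{ta^2}
\int_{-\infty}^\infty(-ik)^\lambda e^{-k^2/4t+ika}\,dk\, ,\\
B_\lambda(a)&=-ic_\lambda\int_0^\infty(-ik)^\lambda e^{-k^2/4t+ika}\,dk\, .
\end{align*}
We have $A_\lambda^*=A_\lambda$ and
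\begin{equation}\label{AB}
2\pi i\,e^{-ta^2}A_\lambda=B_\lambda^*-B_\lambda\, .
\end{equation}
A shift of the first contour by $2ita$ and Watson's lemma for the second give
$$A_\lambda\sim a^\lambda\quad(\re a\ge0)\, ,\qquad
B_\lambda\sim h_\lambda\,a^{-\lambda-1}\quad(\im a\ge0)$$
as $a\to\infty$. For integers $j$, the $A_j$ are the monic orthogonal
polynomials for $e^{-tx^2}$, their squared norms for that weight are $h_j$,
and
$$B_j(a)=\int_\RR\frac{A_j(x)e^{-tx^2}}{a-x}\,dx\qquad(\im a>0)\, .$$

The symbols $A,B,c,h$ without an index refer to $\lambda=\nu$. We have
\begin{equation}\label{eft}
Z_n^{\EFT}=\pi^{2n}h\, .
\end{equation}
Let $\beta(z)=\int_0^\infty k^\nu e^{-k^2/4t-kz}\,dk$. Since
$\nu=2n+\frac32$,
\begin{equation}\label{phases}
B(iz)=(-1)^{n+1}e^{-\pi i/4}c\,\beta(z)\, ,\qquad
B^*(iz)=(-1)^{n+1}e^{\pi i/4}c\,\beta(-z)\, .
\end{equation}

\subsection{Bounds}
Write $a=\frac R2(\zeta+\zeta^{-1})$ with $|\zeta|\ge1$, and define
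$$U(a)=n\big(1+\re\zeta^{-2}+2\log|\zeta|\big)\, ,\qquad
\varphi(a)=\re\frac{ta^2}{2}-U(a)\, .$$
Both functions are continuous on $\CC$ and are invariant under
$a\mapsto-a$ and $a\mapsto\bar a$. The function $\varphi$ vanishes on
$[-R,R]$. Elsewhere,
\begin{equation}\label{dphi}
d\varphi=\re\Big(ta\sqrt{1-R^2/a^2}\;da\Big)\, .
\end{equation}
Hence $U$ is Lipschitz with constant $tR$. In the upper half-plane, the
vertical derivative of $\varphi$ is $-t\re\sqrt{R^2-a^2}$, so
\begin{equation}\label{phibound}
\varphi(x+iv)\le-tv\sqrt{R^2-x^2}\qquad\text{for } |x|\le R\, ,\ v\ge0\, .
\end{equation}

\begin{Lemma}\label{ABbound}
For $\lambda\in\{m-1,m,\nu\}$, we have
$$A_\lambda\lesssim\sqrt h\,e^{U}\quad(\re a\ge0)\, ,\qquad
B_\lambda\lesssim\sqrt h\,e^{-U}\quad(\im a\ge0)\, .$$
\end{Lemma}

\begin{proof}
After the substitution $k=tRz$, the modulus of the integrand is
$(tR)^\lambda|z|^{\lambda-2n}e^{2n\chi(z)}$, where
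$$\chi(z)=\re\Big(\log z-\frac{z^2}{2}+iz(\zeta+\zeta^{-1})\Big)\, .$$
The critical points are $i\zeta$ and $i/\zeta$. We have
$$\re ta^2+2n\chi(i\zeta)=U-n\, ,\qquad 2n\chi(i/\zeta)=-U-n\, ,$$
and $c_\lambda(tR)^\lambda e^{-n}\lesssim\sqrt h$ by Stirling's formula.
At either critical point $z_0$,
\begin{equation}\label{saddle}
\chi(z_0+u)-\chi(z_0)=
\re\Big(\log\Big(1+\frac u{z_0}\Big)-\frac u{z_0}-\frac{u^2}2\Big)\, .
\end{equation}
If $|z_0|\ge1$ and $u$ is real, \eqref{saddle} is at most
$\min(0,\,2|u|-u^2/2)$. The bound for $A_\lambda$ follows by moving the
contour up to the horizontal line through $i\zeta$.

For $B_\lambda$, first let $a$ be real. By symmetry, we may assume $a\ge0$.
\begin{enumerate}
\item[$\bullet$] If $a\le R$, choose $\zeta$ in the first quadrant. Integrate
along the segment from $0$ to $z_0=i/\zeta$, and then horizontally to the
right. On the segment, \eqref{saddle} is nonpositive since $|z_0|=1$ and
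$\log(1+\sigma)-\sigma\le-\sigma^2/2$ for $-1<\sigma\le0$.
\item[$\bullet$] If $a>R$, integrate from $0$ to $i\zeta$, and then
horizontally to the right. On the segment, $\chi$ is maximal at $i/\zeta$.
\end{enumerate}
The bound is thus proven on $\RR$. It extends to the upper half-plane by the
maximum principle for the bounded function
$B_\lambda\,\zeta^{2n}e^{n+n\zeta^{-2}}(a+iR)^{-C}$.
\end{proof}

\subsection{Polynomials}
Let $N(a)$ be the maximum of $|p(a)|$ over polynomials $p$ of degree at most
$m$ and norm 1. Let $p_a$ be a polynomial attaining the maximum. Let $\Pi$ be
the orthogonal projection onto polynomials of degree less than $m$. For
$s\notin\RR$, define the rational function of $a$
$$\sK_s=(1-\Pi)\,\frac1{s-a}\, .$$

\begin{Lemma}\label{kernel}
We have $e^U\lesssim N\lesssim e^U$ on $\CC$, and
\begin{gather*}
\Big\|\frac{p_s}{s-a}\Big\|\lesssim|\im s|^{-1/2}\, ,\qquad
\|\sK_s\|\lesssim e^{-U(s)}\,|\im s|^{-1/2}\, ,\\
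\sK_s(a)\lesssim e^{U(a)-U(s)}\big(|s-a|^{-1}+|\im s|^{-1/2}\big)\, .
\end{gather*}
\end{Lemma}

\begin{proof}
Let $p$ have degree at most $m$ and norm 1. The normalized Hermite functions
are uniformly bounded \cite[Section 18.14]{DLMF}. Expanding $p$ in the $A_j$,
we obtain
\begin{equation}\label{cramer}
p(x)\lesssim e^{tx^2/2}\qquad(x\in\RR)\, .
\end{equation}
The maximum principle for $p\,\zeta^{-m}e^{-n-n\zeta^{-2}}$ on $|\zeta|\ge1$
gives $N\lesssim e^U$. The Christoffel-Darboux formula implies
$$A_mB_{m-1}-A_{m-1}B_m=h_{m-1}\, .$$
Since $\|A_m\|,\|A_{m-1}\|\lesssim\sqrt h$, Lemma~\ref{ABbound} yields
$h\lesssim h\,Ne^{-U}$, which is the lower bound.

To estimate $\|p_s/(s-a)\|$, use \eqref{cramer} where $|a-\re s|\le1$ and
$\|p_s\|=1$ elsewhere. The last two bounds then follow from
$$\sK_s=\frac1{p_s(s)}\,(1-\Pi)\,\frac{p_s}{s-a}\, ,$$
which holds because $(p_s(s)-p_s(a))/(s-a)$ has degree less than $m$.
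\end{proof}

\subsection{Two integrals}
Let
$$\cU(\xi)=e^{-\xi/2}\int_0^\infty
e^{-\xi\sigma}\sigma^\nu(1+\sigma)^{-\nu-1}\,d\sigma\, .$$
The substitution $2\sigma+1=\coth u$ shows
\begin{equation}\label{PhiU}
\Phi_n=\frac4{\pi^2}\big(\cU-2\xi\,\cU'\big)\, .
\end{equation}
The integral defining $\cU$ is Tricomi's confluent hypergeometric function
\cite[Chapter 13]{DLMF}. So $\cU$ is the unique solution of
\begin{equation}\label{kummer}
\xi\,\cU''+\cU'=\Big(\frac\xi4+\nu+\frac12\Big)\,\cU
\end{equation}
which is bounded as $\xi\to\infty$ and is asymptotic to $-\log\xi$ as
$\xi\to0$.

The first integral will produce the electric particle. Define
$$\Psi=\frac{e^{ta^2}B^2}{2\pi i}\, .$$
By \eqref{AB},
\begin{equation}\label{three}
A(B+B^*)+\Psi+\Psi^*=0\, .
\end{equation}
For $f$ a polynomial times $e^{-ka}$ with $k>0$, let
$$\mathsf{I}[f]=\int_{x_0}^\infty A(B+B^*)f\,da
+\int_{x_0}^{i\infty}\Psi f\,da+\int_{x_0}^{-i\infty}\Psi^*f\,da\, .$$
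By \eqref{three}, the value is independent of $x_0\in\RR$.

\begin{Lemma}\label{electric}
We have $\frac1\pi\,\mathsf{I}[\theta_1]=h\,\Phi_n(\pi/y)$.
\end{Lemma}

\begin{proof}
Take $x_0=0$, and let $I(k)=\mathsf{I}[e^{-ka}]$. Integration by parts shows
that $e^{ta^2/2}B$ solves $f''=(t^2a^2-t(2\nu+1))f$. The three terms of
\eqref{three} therefore solve the symmetric square equation
$$f'''=4\big(t^2a^2-t(2\nu+1)\big)f'+4t^2af\, .$$
Take Laplace transforms. The boundary terms at 0 cancel by \eqref{three}, so
$$k^3I=4t^2(kI''+I')-4t(2\nu+1)\,kI\, ,$$
which is \eqref{kummer} in the variable $\xi=k^2/2t$. The function $I$ is
bounded as $k\to\infty$. Since $A(B+B^*)\sim2h/a$, we have
$I\sim-2h\log k$ as $k\to0$. Hence
$$I(k)=h\,\cU(k^2/2t)\, .$$
Apply $\frac4\pi-8\frac{d}{dk}$ at $k=2\pi$, where $\xi=\pi/y$, and use
\eqref{PhiU}.
\end{proof}

The second integral will produce the particles of magnetic charge 1. For
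$x\in\RR$, $d>0$, and $j\in\ZZ$, let
\begin{align*}
M(x,d)&=e^{-t(x^2+d^2)}\,\beta(d-x)\,\beta(d+x)\, ,\\
\mu_j&=\frac{2c^2}{\pi^3}\,\big(2+x\partial_x-d\,\partial_d\big)M\,
\Big|_{x=j,\ d=\frac12}\, .
\end{align*}
The numbers $\mu_j$ are real, and $\mu_{-j}=\mu_j$.

\begin{Lemma}\label{magnetic}
We have
$$\sum_{j\in\ZZ}\mu_j\,e^{2\pi ij\re\tau}=
h\sum_{k\in\ZZ}\Phi_n\left(\frac{\pi|k+\tau|^2}{y}\right).$$
\end{Lemma}

\begin{proof}
For fixed $n$, the function $M$ and its derivatives are bounded by
polynomials in $x$ times $e^{-2td|x|}$. Let $z=d+ip/2t$ with $p$ real. Insert
the definition of $\beta$ and perform the Gaussian integral in $x$:
$$\int_\RR M\,e^{ipx}dx=\sqrt{\frac\pi t}\,e^{-t|z|^2}
\int_0^\infty\!\!\int_0^\infty(kk')^\nu\,
e^{-kk'/2t-k\bar z-k'z}\,dk\,dk'\, .$$
Integrate over $k'$ and rotate the remaining contour to $k=2tz\sigma$ with
$\sigma>0$. We obtain
$$c^2\int_\RR M\,e^{ipx}dx=2\pi h\;\cU\big(2t|z|^2\big)\, .$$
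The Fourier transform takes $2+x\partial_x-d\,\partial_d$ to
$1-p\,\partial_p-d\,\partial_d$, which acts on functions of $\xi=2t|z|^2$ as
$1-2\xi\partial_\xi$. For $d=\frac12$ and $p=2\pi(k+\re\tau)$, we have
$\xi=\pi|k+\tau|^2/y$. Poisson summation and \eqref{PhiU} complete the proof.
\end{proof}

\section{Orthogonal polynomials}\label{ortho}

\subsection{Overview}
Let $P$ be the monic orthogonal polynomial of degree $m$ for the weight $w$.
The polynomial $P$ is real and odd, and $\|P\|\le\|A_m\|\lesssim\sqrt h$. Let
$$\wP(s)=\int_\RR\frac{P(x)\,w(x)}{s-x}\,dx\, .$$
If $H$ were 1, we would have $Z_n=\pi^{2n}\|P\|^2$. We calculate $\|P\|^2$ by
a scalar version of the steepest descent method of \cite{DKMVZ}, with exact
Hermite functions as the approximation. The symbol $\equiv$ will denote
equality up to an error $\lesssim\delta^2h$.

\subsection{The approximation}
Define
$$g=\frac{B^*L^*-BL}{2\pi i}\, .$$
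The function $g$ is real on $\RR$ and is odd by \eqref{phases}. Let
$$F=\begin{cases}
g/w&\text{for }\ |\re a|<R\, ,\ |\im a|<\eta\, ,\\[2pt]
\frac12A\,(1/L+1/L^*)&\text{for }\ \re a>R\, ,\ |\im a|<\eta\, ,\\[2pt]
A/L&\text{for }\ \re a>0\, ,\ \im a>\eta\, .
\end{cases}$$
Extend $F$ by the rules $F^*=F$ and $F(-a)=-F(a)$. Then $F$ is holomorphic
outside the union $\Sigma$ of the boundaries of the regions.

On $\RR$, the difference $\Delta=Fw-g$ vanishes on $(-R,R)$. For $x>R$,
\begin{equation}\label{tail}
\Delta=\frac{(B+B^*)(L-L^*)}{4\pi i}\lesssim\sqrt h\;e^{-U(x)-2\pi x}
\end{equation}
by \eqref{AB}, \eqref{Sbound}, and Lemma~\ref{ABbound}. In particular, $g$
decays exponentially on $\RR$. By Cauchy's formula,
$$\int_\RR\frac{g(x)}{s-x}\,dx=B(s)L(s)\qquad(\im s>0)\, .$$
Since $BL\sim h\,s^{-m-1}$, we conclude
\begin{equation}\label{moments}
\int_\RR x^jg\,dx=0\quad(j<m)\, ,\qquad\int_\RR x^mg\,dx=h\, .
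\end{equation}

Let $J$ be the jump of $F$ across $\Sigma$, the value on the left minus the
value on the right. In the closed first quadrant, $\Sigma$ is covered by three
oriented polygonal paths, to which we attach functions $J_i$:
\begin{align*}
\Gamma_0&:\ i\eta\to i\infty\, ,&J_0&=\frac{e^{ta^2}B}{2\pi iL}\, ,\\
\Gamma_1&:\ i\eta\to R+i\eta\to R\, ,&J_1&=J_0\,(S-1)\, ,\\
\Gamma_2&:\ R\to R+i\eta\to\infty+i\eta\, ,&J_2&=-\frac{A\,(S-1)}{2L}\, .
\end{align*}
By \eqref{AB}, the jumps on $\Gamma_1$ and $\Gamma_2$ are $J_1$ and $J_2$.
On the common vertical segment, the two contributions are superposed. Next,
write
$$\frac AL=F^\flat-J_0\, ,\qquad F^\flat=\frac{e^{ta^2}B^*}{2\pi iL}\, .$$
By \eqref{phases}, $F^\flat$ is imaginary and $J_0$ is real on $\Gamma_0$.
So $F=F^\flat+J_0$ to the left of $\Gamma_0$, and the jump on $\Gamma_0$ is
$2J_0$.

Lemma~\ref{ABbound} gives $J_0\,e^{-U}\lesssim\sqrt h\,e^{2\varphi}$ and
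$J_2\,e^{-U}\lesssim\sqrt h\,|S-1|$. For $0\le x\le R$,
$$2t\eta\sqrt{R^2-x^2}+2\pi x\ge2\eta\min(t,2\pi)\,R\, .$$
Using \eqref{Sbound} and \eqref{phibound}, we obtain, for every fixed $C$,
\begin{equation}\label{jump}
\int_\Sigma|J(s)|\,e^{-U(s)}\,\frac{(R+|s|)^C}{|\im s|^{1/2}}\,|ds|
\lesssim\delta\sqrt h\, .
\end{equation}

\begin{Lemma}\label{approx}
The following bounds hold.
\begin{enumerate}
\item[(i)] For real $x>R$,
$$P(x)-F(x)\lesssim\delta\sqrt h\;e^{U(x)}\,(x-R)^{-1/2}\, .$$
\item[(ii)] For $|\re a|\le1$ and $\im a\ge\frac12-\frac1R$,
$$P(a)-F^\flat(a)\lesssim\delta\sqrt h\;e^{U(a)}\, .$$
\item[(iii)] For $\im s>0$,
$$\wP(s)-B(s)L(s)\lesssim\delta\sqrt h\;e^{-U(s)}\,(\im s)^{-1/2}\, .$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Define $\widetilde P$ by
\begin{equation}\label{plemelj}
F(a)=\widetilde P(a)+\frac1{2\pi i}\int_\Sigma\frac{J(s)}{s-a}\,ds\, .
\end{equation}
Then $\widetilde P$ has no jumps and has at worst logarithmic singularities
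at the vertices of $\Sigma$, so $\widetilde P$ is entire. The averages of
$|\widetilde P|$ over unit discs grow polynomially, and
$\widetilde P\sim a^m$ along $\arg a=\frac\pi4$. Hence $\widetilde P$ is a
monic polynomial of degree $m$. Applying $1-\Pi$ to \eqref{plemelj}, we find
\begin{equation}\label{FP}
F-P=\Pi F+\frac1{2\pi i}\int_\Sigma J(s)\,\sK_s\,ds\, .
\end{equation}
For $p$ of degree less than $m$, we have
$\langle F,p\rangle=\int\Delta\,\bar p\,dx$ by \eqref{moments}. So
$\|\Pi F\|\lesssim\delta\sqrt h$ by \eqref{tail} and Lemma~\ref{kernel}.
Together with \eqref{jump}, we obtain
\begin{equation}\label{L2}
\|F-P\|\lesssim\delta\sqrt h\, .
\end{equation}

Part (i) follows from \eqref{FP}, \eqref{jump}, and the pointwise bound for
$\sK_s$, since $|s-x|^2\ge|\im s|\cdot\min(\eta,x-R)$ on $\Sigma$.

For (ii), average the holomorphic function $P-F^\flat$ over the disc of
radius $1/R$ around $a$. The disc lies above the line $\im a=\eta$. On the
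disc, $U$ varies by a bounded amount, the average of $|s-a|^{-1}$ is at most
$2R$, and
$$F-F^\flat=\pm J_0\lesssim\delta\sqrt h\,e^U$$
by \eqref{phibound}. Now use \eqref{FP} again.

For (iii), observe that $Pw-g=(P-F)w+\Delta$ annihilates the polynomials of
degree less than $m$. Therefore
$$\wP(s)-B(s)L(s)=\frac1{p_s(s)}\int_\RR
\big((P-F)w+\Delta\big)\,\frac{p_s(x)}{s-x}\,dx\, .$$
Apply the Cauchy-Schwarz inequality to both terms, using \eqref{L2},
\eqref{tail}, and Lemma~\ref{kernel}.
\end{proof}

\subsection{The norm}

\begin{Prop}\label{norm}
We have $\|P\|^2\equiv h+h\,\Phi_n(\pi/y)+\mu_0$.
\end{Prop}

\begin{proof}
Pair \eqref{plemelj} with $P$. By \eqref{moments}, the left side gives
$h+\int\Delta P\,dx$. The symmetries $a\mapsto-a$ and $a\mapsto\bar a$ reduce
the integral over $\Sigma$ to the first quadrant:
$$\|P\|^2=h+2\int_R^\infty\Delta P\,dx
-\frac2\pi\,\im\sum_{i=0}^2\int_{\Gamma_i}J_i\,\wP\,ds\, .$$
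By Lemma~\ref{approx}, \eqref{tail}, and \eqref{jump}, we may replace $P$ by
$F$ and $\wP$ by $BL$ with an error $\lesssim\delta^2h$.

We have $\Delta F=\frac1{4\pi}A(B+B^*)\sin\theta$ and
$J_2BL=-\frac12AB(S-1)$. Move $\Gamma_2$ to the real axis, where
$AB\lesssim h$. By \eqref{Sbound}, the two terms contribute equally, and their
sum is
\begin{equation}\label{realpart}
\equiv\frac1\pi\int_R^\infty A(B+B^*)\,\theta_1\,dx\, .
\end{equation}

The other two integrands are $\Psi$ and $\Psi(S-1)$. Let $\Gamma'$ be the
path $i\to R+i\to R$. By Cauchy's theorem,
$$\int_{\Gamma_0}\Psi+\int_{\Gamma_1}\Psi(S-1)=
\int_{i\eta}^{i}\Psi S+\int_i^{i\infty}\Psi+\int_{\Gamma'}\Psi(S-1)\, ,$$
where the path from $i\eta$ to $i$ passes to the right of $\frac i2$. Since
$\Psi\lesssim h\,e^{2\varphi}$, the bounds \eqref{Sbound} and
\eqref{phibound} allow us to replace $S-1$ by $i\theta_1$ on $\Gamma'$. They
also show that the integrals of $\Psi$ and $\Psi\theta_1$ from $i$ to
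$i\infty$ are $\equiv0$. The right side is therefore
$$\equiv\int_{i\eta}^i\Psi S-i\int_R^{i\infty}\Psi\,\theta_1\, .$$
The second term contributes $\frac2\pi\re\int_R^{i\infty}\Psi\theta_1$ to
$\|P\|^2$. The sum with \eqref{realpart} is $\frac1\pi\mathsf{I}[\theta_1]$,
which is evaluated by Lemma~\ref{electric}.

By \eqref{phases}, in the coordinate $a=id$,
$$\Psi S\,da=\frac{c^2}{2\pi}\,M(0,d)\,\frac{W(d)}{W(-d)}\;\mathrm{d}d\, .$$
The form is real on the imaginary axis. So the imaginary part of
$\int_{i\eta}^i\Psi S$ is $\pi$ times the residue at $d=\frac12$. By
\eqref{Wshift} and \eqref{Wrefl},
$$\frac{W(d)}{W(-d)}=\frac1{\pi^2}
\left(\frac1{(d-\frac12)^2}-\frac4{d-\frac12}+O(1)\right).$$
The contribution to $\|P\|^2$ is
$\frac{c^2}{\pi^3}(4-\partial_d)M(0,\frac12)=\mu_0$.
\end{proof}

\section{Instantons}\label{inst}

\subsection{Overview}
Let $\mathsf{D}=a^2+q\partial_q$, and define
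$$f_j=\mathsf{D}^j\big(aH(a,q)\big)\, .$$
Since $\partial_\tau^j\big(a\,e^{\pi i\tau a^2}H\big)=
(\pi i)^je^{\pi i\tau a^2}f_j$, the $D_n$ are Gram determinants. Once the
convergence of $H$ is established, we will have
\begin{equation}\label{gram}
Z_n=\pi^{2n}\operatorname{dist}
\big(f_n,\ \operatorname{span}(f_0,\ldots,f_{n-1})\big)^2\, .
\end{equation}
Although $f_j$ is not close to a polynomial, we will show that the span in
\eqref{gram} is exponentially close to a space of polynomials.

To avoid the singularities of the recursion at $b=1$, we let $b$ vary near 1
in the disc
$$\mathbb{D}=\big\{\,|b^2-1|\le\varrho\,\big\}\, ,$$
where $\varrho$ is a small positive quadratic irrational. Among the points of
the circle $|b^2-1|=\varrho$, one of $1\pm\varrho$ is nearest to any given
real number. By Liouville's inequality,
\begin{equation}\label{dio}
|kb+lb^{-1}|^{-1}\le C\,(|k|+|l|)\qquad\text{for } b\in\partial\mathbb{D}
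\end{equation}
and all nonzero $(k,l)\in\ZZ^2$. We will prove estimates on
$\partial\mathbb{D}$ and transfer them to $b=1$ by the maximum principle. The
weight $w$ is kept fixed, and $q$ is treated as a variable independent of $t$.

\subsection{Formal structure}
Let $b\in\partial\mathbb{D}$. Consider series in $q$ whose coefficients are
odd rational functions of $a$ with finite poles only at the points
$\pm iv_{rs}$. Define operators on such series by
$$Tf=\sum_{r,s\ge1}q^{rs}\omega_{rs}\,\frac{f(iu_{rs})}{iu_{rs}}\,
\frac{a}{a^2+v_{rs}^2}\, ,\qquad E=(1-\Pi)\,T\, ,\qquad V=(1-E)^{-1}\, .$$
Let $E_1$ be the sum of the terms of $E$ with $\min(r,s)=1$. Let
$\mathcal{P}$ be the space of odd polynomials of degree at most $m$.

\begin{Lemma}\label{formal}
The polynomial part of $f_j$ is monic of degree $2j+1$. If $p\in\mathcal{P}$
has coefficient $p_m$ at $a^m$, then
$$Vp=p_mf_n+\sum_{j<n}\gamma_j\,f_j\, ,\qquad\gamma_j\in\CC[[q]]\, .$$
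The $q$-coefficients of $\gamma_j$, $Vp$, and $E_1p$ extend holomorphically
to $b\in\mathbb{D}$, the last two with values in $L^2(w)$.
\end{Lemma}

\begin{proof}
By Theorem A, $(1-T)f_0=a$. The relation $v_{rs}^2=u_{rs}^2+rs$ implies
$$(\mathsf{D}T-T\mathsf{D})f\in\CC[[q]]\cdot a\, .$$
By induction, $(1-T)f_j$ is an odd monic polynomial of degree $2j+1$ over
$\CC[[q]]$. It is the polynomial part of $f_j$, since $Tf_j$ vanishes at
$a=\infty$. The formula for $Vp$ follows from the injectivity of $1-T$ and
\begin{equation}\label{polpart}
(1-T)\,Vp=p-\Pi\,TVp\, .
\end{equation}

The $\gamma_j$ are determined by the linear system $\Pi Vp=\Pi p$, which is
invertible over $\CC[[q]]$ because $f_j=a^{2j+1}$ modulo $q$. By Theorem A,
the coefficients of the $f_j$ are holomorphic on $\mathbb{D}$. The same then
holds for $\gamma_j$ and $Vp$.

For even $r$, the definition of $\omega_{r1}$ and the reflection formula give
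\begin{equation}\label{omega1}
\omega_{r1}=\frac{\pi b^2}{2\sin(\pi b^{-2})}\cdot
\frac{\big((r-1)!!\big)^8}{r!\,(r-1)!\;\Gamma(r+b^{-2})\,\Gamma(r-b^{-2})}\, .
\end{equation}
The only singularity in $\mathbb{D}$ is a simple pole at $b=1$. The involution
$b\mapsto b^{-1}$ exchanges the terms $(r,1)$ and $(1,r)$ of $E_1p$, so the
pole cancels in their sum.
\end{proof}

\subsection{Convergence}

\begin{Lemma}\label{omega}
On $\partial\mathbb{D}$, we have $|\omega_{rs}|\le(r+s)^{C\min(r,s)}$.
\end{Lemma}

\begin{proof}
We may assume that $rs$ is even. The rectangle of indices $(k,l)$ is the
disjoint union of the blocks $\{p,p+1\}\times\{p',p'+1\}$. With
$z=pb+p'b^{-1}$,
$$\omega_{rs}=v_{rs}\prod_{p,p'}\frac{z^3}{(z+b)(z+b^{-1})(z+Q)}\, ,$$
where the single vanishing factor of the denominator is omitted. The values of
$z$ occur in pairs $\pm z$. For $|z|\ge5$, the product of the two factors of
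a pair is $1+O(|z|^{-2})$. The values of $z$ form $\min(r,s)$ arithmetic
progressions with steps of modulus at least 1. On each progression, the sum of
$|z|^{-2}$ over $|z|\ge5$ is bounded, and so is the number of points with
$|z|<5$. By \eqref{dio}, each of the latter contributes a factor of at most
$C(r+s)^3$.
\end{proof}

Define
$$\Lambda_{rs}=t\int_{|r-s|/2}^{(r+s)/2}\sqrt{R^2+z^2}\,dz\, .$$
We have
\begin{equation}\label{Lambda}
\Lambda_{rs}\ge t\,\min(r,s)\cdot\max\big(R,\tfrac r2,\tfrac s2\big)\, .
\end{equation}

\begin{Lemma}\label{gain}
Let $\alpha>0$. If $\varrho$ is sufficiently small, then, for all $n,r,s$ and
all $b\in\mathbb{D}$,
$$U(iu_{rs})-U(iv_{rs})\le\frac{t\,rs}2-(1-\alpha)\,\Lambda_{rs}\, .$$
\end{Lemma}

\begin{proof}
Integrate \eqref{dphi} along the path $-a^2=u_{rs}^2+\sigma$. The left side
of the inequality equals
$$\frac{t\,rs}{2}-\frac t2\int_0^{rs}
\re\sqrt{1+\frac{R^2}{u_{rs}^2+\sigma}}\;d\sigma\, .$$
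The integrand is nonnegative. For $b=1$, denote the integrand by $f(\sigma)$.
The subtracted term is then exactly $\Lambda_{rs}$. Let $0<\lambda<1$. Since
$f(\lambda\sigma)\le\lambda^{-1/2}f(\sigma)$, the interval $[0,\lambda rs]$
accounts for at most $\sqrt\lambda\,\Lambda_{rs}$. For $\sigma\ge\lambda rs$,
$$\tfrac14(r-s)^2+\sigma\ge\tfrac\lambda4(r+s)^2\, ,\qquad
\big|u_{rs}^2-\tfrac14(r-s)^2\big|\le\varrho\,(r+s)^2\, ,$$
so the integrand for general $b$ is $f(\sigma)(1+O(\varrho/\lambda))$. Choose
$\lambda$ first and then $\varrho$.
\end{proof}

We now fix $\alpha$ by $1-4\alpha=2\eta$, and we fix $\varrho$ as in
Lemma~\ref{gain}. Let
$$q_1=e^{-(1-\alpha)t/2}>e^{-t/2}=e^{-\pi y}\, .$$

\begin{Lemma}\label{neumann}
Let $b=1$ and $p\in\mathcal{P}$. The series $Vp$, the polynomial part of
$Vp$, and the series $E_1p$ converge for $|q|<q_1$. For $|q|\le e^{-t/2}$,
$$\|Vp-p\|\le C\delta\,\|p\|\, ,\qquad
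\|Vp-p-E_1p\|\le C\delta^2\,\|p\|\, .$$
\end{Lemma}

\begin{proof}
First let $b\in\partial\mathbb{D}$ and $|q|\le q_1$. We have
$$(1-\Pi)\,\frac a{a^2+v^2}=-\frac12\big(\sK_{iv}+\sK_{-iv}\big)\, .$$
The numbers $\re v_{rs}$ are bounded below. By \eqref{dio}, the inverses of
$u_{rs}$ and of $v_{rs}\pm u_{r's'}$ are polynomially bounded in the indices.
By Lemma~\ref{kernel}, the term of $E^kp$ indexed by
$(r_1,s_1),\ldots,(r_k,s_k)$ has norm at most
$\|p\|\prod_i\vartheta_{r_is_i}$, where
$$\vartheta_{rs}=C(R+r+s)^C\,|\omega_{rs}|\;q_1^{rs}\,
e^{U(iu_{rs})-U(iv_{rs})}\, .$$
The value of the same term at $iu_{rs}$ is
$\lesssim e^{U(iu_{rs})}\|p\|\prod_i\vartheta_{r_is_i}$.

By Lemma~\ref{gain} and \eqref{Lambda}, the product of the last two factors
of $\vartheta_{rs}$ is at most $e^{-(1-2\alpha)\Lambda_{rs}}$. By
Lemma~\ref{omega} and \eqref{Lambda}, the product of the others is at most
$e^{\alpha\Lambda_{rs}}$ for all $r,s$ once $n$ is large. Hence, for large
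$n$,
\begin{equation}\label{theta}
\vartheta_{rs}\le\delta^{\min(r,s)}\,e^{-\alpha\Lambda_{rs}}\, ,\qquad
\sum_{r,s}e^{-\alpha\Lambda_{rs}}\le1\, .
\end{equation}
The series $Vp=\sum_kE^kp$ therefore converges absolutely, and both
inequalities of the Lemma hold on $\partial\mathbb{D}$ for $|q|\le q_1$. For
fixed $n$, the values $(Vp)(iu_{rs})$ grow polynomially in $r+s$, and
$|\omega_{rs}|\le e^{o(rs)}$. So the polynomial part \eqref{polpart} also
converges uniformly.

Cauchy's inequalities bound the $q$-coefficients of all these series on
$\partial\mathbb{D}$. The coefficients are holomorphic on $\mathbb{D}$ by
Lemma~\ref{formal} and Theorem A, so the same bounds hold at $b=1$. Summation
for $|q|\le e^{-t/2}$ costs only a constant factor.
\end{proof}

From now on, $V$ and $E_1$ are taken at $b=1$.

\begin{Prop}\label{dist}
The series $aH$ converges in $L^2(w)$ near $q=0$ and continues
meromorphically to $|q|<1$. If $q=e^{\pi i\tau}$ is not a pole, then all
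$D_n$ are positive and
$$\pi^{-2n}Z_n\equiv\|P\|^2+2\re\,\langle E_1P,P\rangle\, .$$
\end{Prop}

\begin{proof}
Let $e_k=V(a^{2k+1})$ for $0\le k\le n$. By Lemma~\ref{formal},
\begin{equation}\label{fXe}
f_j=\sum_kX_{jk}\,e_k
\end{equation}
for a matrix $X$ over $\CC[[q]]$ with $X_{nn}=1$ and $X_{jn}=0$ for $j<n$.
Let $Y$ be the matrix of coefficients of the polynomial parts of the $e_k$.
Then $Y$ is holomorphic for $|q|<q_1$, and $XY$ is lower triangular with
diagonal entries 1. The first row of $X$ is thus the first row of $Y^{-1}$,
so $f_0=aH$ is meromorphic for $|q|<q_1$.

The same argument applies to every smaller value of $t$. Hence $aH$ is
meromorphic on the unit disc, even with values in the space $L^2$ defined by
a smaller $t$. So all $f_j$ are meromorphic with values in $L^2(w)$, and we
may differentiate \eqref{Z} under the integral sign.

By Lemma~\ref{neumann}, the projections of the $e_k$ to $\mathcal{P}$ are a
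basis for $|q|\le e^{-t/2}$. Therefore $X$ and the relation \eqref{fXe}
continue to all such $q$ at which $H$ is regular. Since $\det X\cdot\det Y=1$,
the $f_j$ are linearly independent there. So $D_n>0$, and \eqref{gram} becomes
$$\pi^{-2n}Z_n=\operatorname{dist}\big(VP,\ V(\Pi\mathcal{P})\big)^2\, .$$
For $p\in\Pi\mathcal{P}$, Lemma~\ref{neumann} and $\langle P,p\rangle=0$ give
$$|\langle VP,Vp\rangle|\le C\delta\,\|P\|\,\|Vp\|\, .$$
The squared distance is therefore $\equiv\|VP\|^2$. Finally, expand
$\|VP\|^2$ by Lemma~\ref{neumann}.
\end{proof}

\subsection{The linear term}

\begin{Prop}\label{linear}
For $q=e^{\pi i\tau}$, we have
$$\langle E_1P,P\rangle\equiv\sum_{j\ge1}\mu_j\,e^{2\pi ij\re\tau}\, .$$
\end{Prop}

\begin{proof}
Let $r=2j$ and $b=e^z$, and write $u=u_{r1}$ and $v=v_{r1}$. Since $P$ is odd
and $\Pi P=0$,
$$\Big\langle(1-\Pi)\frac{a}{a^2+v^2}\,,\,P\Big\rangle=-\wP(iv)\, .$$
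The terms $(r,1)$ and $(1,r)$ are exchanged by $z\mapsto-z$, so
\begin{equation}\label{E1}
\langle E_1P,P\rangle=\sum_{j\ge1}2q^{2j}\,\frac d{dz}\Big|_{z=0}
\left(-z\,\omega_{r1}\,\frac{P(iu)\,\wP(iv)}{iu}\right).
\end{equation}

Replace $P$ by $F^\flat$ and $\wP$ by $BL$. Lemma~\ref{approx} applies on the
discs of radius $1/R$ around $i(j\mp\frac12)$, so it also controls first
derivatives. By Lemma~\ref{omega} and Cauchy's formula, $z\,\omega_{r1}$ and
its derivative at $z=0$ are polynomially bounded in $r$. By the estimate
which gave \eqref{theta}, the total error is $\lesssim\delta^2h$.

By \eqref{phases} and $|q|^{2j}=e^{-t(v^2-u^2)/2}$, the $j$-th term of
\eqref{E1} has become
\begin{equation}\label{jterm}
\frac{c^2}{\pi}\,e^{2\pi ij\re\tau}\,\frac d{dz}\Big|_{z=0}
\Big(\Omega(z)\,M\big(je^z,\tfrac12e^{-z}\big)\Big)\, ,\qquad
\Omega=\frac{z\,\omega_{r1}}{u}\,\frac{W(v)}{W(u)}\, .
\end{equation}
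It remains to show that, for every $j$,
\begin{equation}\label{Omega}
\Omega(0)=\frac2{\pi^2}\, ,\qquad\frac{\Omega'(0)}{\Omega(0)}=2\, .
\end{equation}

At $z=0$, we have $u=\frac{r-1}2$ and $v=\frac{r+1}2$. By \eqref{omega1} and
\eqref{Wshift},
$$z\,\omega_{r1}\big|_{z=0}=
\frac{\big((r-1)!!\big)^8}{4\,(r!)^2\,(r-1)!\,(r-2)!}\, ,\qquad
\frac{W(v)}{W(u)}=
\frac{4\,\big(r!\,(r-1)!\big)^2}{\pi^2\big((r-1)!!\big)^8}\, ,$$
which give the first equation. For the second, use $u'=v$ and $v'=u$. The
logarithmic derivatives of the factors of $\Omega$ at $z=0$ are as follows:
\begin{enumerate}
\item[$\bullet$] $zb^2/\sin(\pi b^{-2})$ contributes $3$,
\item[$\bullet$] the Gamma functions in \eqref{omega1} contribute
$\frac2r+\frac2{r-1}$,
\item[$\bullet$] $1/u$ contributes $-1-\frac2{r-1}$,
\item[$\bullet$] by \eqref{Wlog}, $W(v)/W(u)$ contributes
$$2(u-v)+8uv\Big(\frac1r-\frac1{r+1}\Big)=-\frac2r\, .$$
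\end{enumerate}
The sum is 2. By \eqref{Omega}, the term \eqref{jterm} equals
$\mu_je^{2\pi ij\re\tau}$.
\end{proof}

\section{Dyons}\label{dyons}

\subsection{Proof of Theorem \ref{main}}
By Propositions~\ref{norm}, \ref{dist}, and \ref{linear},
$$\pi^{-2n}Z_n\equiv h+h\,\Phi_n(\pi/y)
+\sum_{j\in\ZZ}\mu_j\,e^{2\pi ij\re\tau}\, .$$
The terms $j>0$ come from instantons, the terms $j<0$ from anti-instantons,
and the term $j=0$ from the double zero of the one-loop factor. By
Lemma~\ref{magnetic} and \eqref{eft},
\begin{equation}\label{almost}
\frac{Z_n}{Z_n^{\EFT}}=1+\Phi_n\Big(\frac\pi y\Big)
+\sum_{k\in\ZZ}\Phi_n\left(\frac{\pi|k+\tau|^2}{y}\right)
+O\big(R^C\delta^2\big)\, .
\end{equation}
The displayed terms are exactly the terms of Theorem~\ref{main} with
$|l|\le1$. By \eqref{delta}, the error has the required size if $\eta$ is
close enough to $\frac12$.

Since $4nu+\frac\xi2\coth u\ge\sqrt{8n\xi}$, definition \eqref{Phi} gives
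\begin{equation}\label{Phibound}
\Phi_n(\xi)\le C\,e^{-(1-\epsilon/2)\sqrt{8n\xi}}
\end{equation}
for small $\epsilon>0$, uniformly for $\xi$ bounded away from 0. For
$|l|\ge2$, we have $|k+l\tau|\ge2y$. The sum of all these terms is therefore
$O\big(e^{-(2-\epsilon)y\sqrt{8\pi n/y}}\big)$ and may be added to
\eqref{almost}. \qed

\subsection{Proof of Theorem \ref{lead}}
Fix $\xi>0$, and let $\cA=\sqrt{8(n+1)\xi}$. Substitute $u=\xi e^z/\cA$ in
\eqref{Phi}. For bounded $z$, the exponent is
$$-\cA\cosh z-\frac{\xi^2e^z}{6\cA}+O(\cA^{-3})\, ,$$
and the rest of the integrand is $\big(\cA e^{-z}+1+O(\cA^{-1})\big)\,dz$.
The exponent is at most $-\cA\cosh z$ for all $z$, so the range $|z|>1$ is
negligible. In terms of the modified Bessel functions $K_0$ and $K_1$,
\begin{align*}
\Phi_n(\xi)&=\frac8{\pi^2}\Big(\cA K_1(\cA)+
\big(1-\tfrac{\xi^2}6\big)K_0(\cA)\Big)\big(1+O(\cA^{-2})\big)\\
&=\sqrt{\frac{32\cA}{\pi^3}}\;e^{-\cA}
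\left(1+\Big(\frac{11}8-\frac{\xi^2}6\Big)\frac1\cA+O(\cA^{-2})\right).
\end{align*}

Now let $\xi=\pi\ell^2/y$. The shortest vectors of $\ZZ+\ZZ\tau$ are
primitive and contribute $\mathsf{N}\,\Phi_n(\xi)$ to the sum of
Theorem~\ref{main}. For small $\epsilon$, the sum of the other terms is
smaller by a factor $O(e^{-\kappa\sqrt n})$, by \eqref{Phibound}. The same
holds for the error term, because $\ell<2\min(1,y)$. Passing to the logarithm
changes the result by $O(\Phi_n(\xi)^2)$. \qed

\end{document}
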